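\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{imported}[theorem]{Imported Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Unconditional Lower Bounds for Kronecker and Tensor Train\\ Matrix-Vector Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider algorithms that learn about a positive semidefinite matrix $A\in\R^{n^d\times n^d}$ only through products $Ax$, where $x=x_1\otimes\cdots\otimes x_d$ is a Kronecker vector or, more generally, a tensor train of bond dimension $\chi$. All known ways of estimating $\tr(A)$ from Kronecker queries need exponentially many of them in the worst case. Meyer, Swartworth, and Woodruff \cite{MSW} proved exponential lower bounds for algorithms whose queries form a well-conditioned matrix. Whether such bounds hold for all algorithms was left open.

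We show that they do. Every adaptive algorithm needs $2^{\Omega(d)}$ real or complex Kronecker queries to approximate the trace, the top eigenvalue, or any Schatten norm of $A$, or to find a near-optimal rank-one approximation. This remains true for an approximation factor that is exponential in $d$. Hence the Kronecker query complexity of trace estimation is $2^{\Theta(d)}$. For tensor train queries the exponent becomes $d/\chi$, up to a factor $O(1+\log_n\chi)$ and an additive $O(\log d)$. The proof uses a subspace moment bound, as Beretta and Musco \cite{BM} do to analyze Khatri-Rao embeddings. Applied to the first moment, an induction on the tensor factors shows that a random Kronecker vector is nearly invisible to the entire span of the queries.
\end{abstract}

\section{Introduction}

Matrices acting on a tensor product space $(\R^n)^{\otimes d}$ arise in quantum many-body physics and in high-dimensional numerical analysis. They are too large to be read entry by entry. Often, however, they can be applied cheaply to vectors that have tensor structure themselves. The most common such structure is the tensor train, also called a matrix product state \cite{Ose}.

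\begin{definition}[Tensor train]
A vector $x\in(\C^n)^{\otimes d}$ is a \emph{tensor train of bond dimension $\chi$}, or a \emph{$\chi$-train}, if
\[
x(i_1,\dots,i_d)=G_1(i_1)\,G_2(i_2)\cdots G_d(i_d)
\]
for some $G_1(i)\in\C^{1\times\chi}$, $G_2(i),\dots,G_{d-1}(i)\in\C^{\chi\times\chi}$ and $G_d(i)\in\C^{\chi\times1}$. The $1$-trains are the \emph{Kronecker vectors} $x_1\otimes\cdots\otimes x_d$.
\end{definition}

The cost of working with a tensor train grows with $\chi$, so one wants $\chi$ to be as small as possible. We ask what this costs in the number of matrix-vector products.

\begin{definition}[Query algorithm]
A \emph{$(t,\chi)$-query algorithm} accesses a real symmetric matrix $A\in\R^{n^d\times n^d}$ by submitting $t$ $\chi$-trains $x$, one at a time, and receiving the vectors $Ax$ exactly. Each query, and the final output, may be any measurable function of the earlier answers and of a random seed.
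\end{definition}

\subsection{Trace Estimation from Kronecker and Tensor Train Queries}

With unrestricted queries, Hutchinson's estimator approximates the trace of a positive semidefinite (PSD) matrix to within $1\pm\epsilon$ from $O(1/\epsilon^2)$ products. With Gaussian $\chi$-trains as test vectors, the same estimator succeeds with
\begin{equation}\label{eq:upper}
t=O\left(\frac{(1+2/\chi)^{d-1}}{\epsilon^2}\right)
\end{equation}
products. This follows from a variance bound of Rakhshan and Rabusseau \cite{RR}; see also \cite{BK,MA,CEMT}. For Kronecker queries, \eqref{eq:upper} is $O(3^d/\epsilon^2)$, and Meyer and Avron \cite{MA} showed that this estimator does need exponentially many samples. Recent work of Cazeaux, Dupuy, and Figueroa Justiniano \cite{CDF} and of Cama\~no, Epperly, Meyer, and Tropp \cite{CEMT} identifies $\chi\approx d$ as the point at which random tensor trains become effective test vectors. These results concern particular random test vectors, and do not rule out a better algorithm.

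The closest earlier work is that of Meyer, Swartworth, and Woodruff \cite{MSW}. They prove exponential lower bounds for estimating the top eigenvalue from adaptive Kronecker products $Ax$, and for estimating the trace from the less informative vector-matrix-vector products. They start from the fact that a random unit Kronecker vector $\psi$ typically satisfies
\begin{equation}\label{eq:msw}
|\ip{x}{\psi}|^2\le 2^{-\Omega(d)}\cdot n^{-d}
\end{equation}
for any fixed unit Kronecker vector $x$, although the mean of the left side is $n^{-d}$. A spike in direction $\psi$ is therefore hard to see with one query. By linearity, however, the algorithm learns $Av$ for every $v$ in the \emph{span} of its queries. To pass from the queries to their span, \cite{MSW} assume that the matrix of queries is well conditioned. They leave the removal of this assumption as an open problem.

The assumption excludes real possibilities, since \eqref{eq:msw} can fail on a span. For example, take $n=2$ and $v=\re\,(1,\mathrm i)^{\otimes d}$. By polynomial interpolation, $v$ lies in the span of $d+1$ real Kronecker vectors of the form $(1,s)^{\otimes d}$. We have $\norm{v}_2^2=2^{d-1}$, and the inner product of $v$ with $\bigotimes_j(\cos\theta_j,\sin\theta_j)$ is $\cos(\theta_1+\dots+\theta_d)$. So for real $\psi$, the normalized squared overlap is typically of order $n^{-d}$, with no exponential gain.

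\subsection{Our Results}

We remove the conditioning assumption. Our lower bound also covers trace estimation from full matrix-vector products, complex queries, and every bond dimension.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $n,d\ge2$ and $t,\chi\ge1$ be integers, let $K\ge1$, and let $\norm{\cdot}_S$ be a Schatten $p$-norm with $1\le p\le\infty$. Consider the following two tasks.
\begin{enumerate}
\item[(a)] Output a number in the interval $[\,\norm{A}_S,\ K\norm{A}_S\,]$.
\item[(b)] Output a real matrix $X$ of rank at most one with $\norm{A-X}_S\le K\min_{\operatorname{rank}X'\le1}\norm{A-X'}_S$.
\end{enumerate}
Suppose that a $(t,\chi)$-query algorithm solves one of these tasks with probability at least $2/3$ on every PSD matrix $A\in\R^{n^d\times n^d}$. Then, for an absolute constant $c>0$,
\[
K\,t^3d^2\chi^3\ \ge\ c\cdot\exp\left(\frac{B}{128\,\chi}\right),
\qquad\text{where}\quad
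B=\left\lfloor\frac{d}{\lceil\log_n(64\chi)\rceil}\right\rfloor .
\]
\end{theorem}

Task (a) is trace estimation for $p=1$ and top eigenvalue estimation for $p=\infty$. For Kronecker queries $B\ge\lfloor d/6\rfloor$. So $t=2^{\Omega(d)}$ for every $n\ge2$, even when $K=2^{c'd}$ for a small constant $c'>0$. To our knowledge, this is the first superpolynomial lower bound for these tasks that applies to all adaptive Kronecker query algorithms. Combining Theorem~\ref{thm:main} with \eqref{eq:upper} gives the following.

\begin{corollary}\label{cor:main}
Let $t^*$ be the least number of $\chi$-train queries that suffices to estimate the trace of every PSD matrix in $\R^{n^d\times n^d}$ within a factor $K=2$, with probability at least $2/3$. Then
\[
\Omega\left(\frac{d}{\chi\,(1+\log_n\chi)}\right)-O(\log d)\ \le\ \log t^*\ \le\ O\left(1+\frac d\chi\right).
\]
In particular, $t^*=2^{\Theta(d)}$ for Kronecker queries.
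\end{corollary}

When $\chi\le n^{O(1)}$, polynomially many queries therefore suffice if and only if $\chi=\Omega(d/\log d)$. For every $n\ge 2$ they require $\chi=\Omega(d/\log^2d)$. Thus no algorithm can do with a bond dimension much below that of \cite{CDF,CEMT}. We do not determine the constant in the exponent, or whether the factor $1+\log_n\chi$ is needed.

\smallskip
\noindent\textbf{Proof Overview.}
Our moment bound has a parallel in the analysis of Khatri-Rao subspace embeddings by Beretta and Musco \cite{BM}. They avoid treating the vectors of a subspace one at a time. Instead they study the single random variable $\norm{U^*\phi}_2$, where $U$ is an orthonormal basis and $\phi=g_1\otimes\cdots\otimes g_d$. They bound its high moments by induction on the tensor factors, and truncate the rare event that it is large. We study the same variable, also by induction on the factors, with $U$ a basis for the span of the queries, so that no condition number appears. The moment we bound is the first one, which is exponentially smaller than the second moment suggests. The proof rests on two facts.

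\begin{enumerate}
\item \textbf{A random Kronecker vector is nearly invisible to a span of tensor trains.} If the range of $U$ is spanned by $k$ $\chi$-trains and the $g_j$ are complex Gaussian vectors, then
\[
\E\norm{U^*\phi}_2\le k\cdot e^{-(d-1)/(64\chi)}.
\]
The induction in \cite{BM} uses the triangle inequality, which cannot give a gain. Ours tracks nuclear norms of flattenings and uses a strict form of the noncommutative Khintchine inequality. Taking complex factors avoids the example above.

\item \textbf{A short list of such vectors works for all spans at once.} Take polynomially many independent copies of $\phi$, that is, the columns of a Khatri-Rao matrix. Every span of $t$ queries then misses almost all of the list, even if the queries are chosen with knowledge of the list.
\end{enumerate}

The list is needed because the algorithm sees the whole vector $Ax$, so a spike can only be hidden in a direction in which $A$ is noisy. A PSD matrix of bounded trace has little noise to distribute. We concentrate it on the list and on equally many generic directions, and plant a large spike on one member of the list. The algorithm is free to learn the list, but it cannot tell which member carries the spike, or whether any does.

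\section{Proof of the Main Theorem}

We may assume $B\ge2$, since otherwise the theorem holds with $c=1/2$. Set
\[
D=64\chi,\qquad N=D^B,\qquad \eta=e^{-B/(128\chi)}.
\]
Split the $d$ modes into $B$ consecutive blocks, each of dimension at least $D$, and keep $D$ coordinates in each block. This defines an isometry $J=J_1\otimes\cdots\otimes J_B$ from $\R^N$ into $\R^{n^d}$. If $x$ is a $\chi$-train, then $J^\top x$ is a $\chi$-train in $(\C^D)^{\otimes B}$. For $A\in\R^{N\times N}$, the matrices $A$ and $JAJ^\top$ have the same nonzero singular values, and $\norm{A-J^\top XJ}_S\le\norm{JAJ^\top-X}_S$. Running the algorithm on $JAJ^\top$ thus solves the same task for $A$. From now on we work with $B$ modes of dimension $D$.

We write $\norm{\cdot}_*$ for the nuclear norm and $\Pi_V$ for the orthogonal projection onto $V$. A standard complex Gaussian $g$ has $\E|g|^2=1$ and $\E g^2=0$.

Section~\ref{sec:one} treats a single tensor factor, and Section~\ref{sec:moment} iterates the result to obtain the first fact. Section~\ref{sec:list} proves the second fact, and Section~\ref{sec:final} deduces Theorem~\ref{thm:main}.

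\subsection{Contracting one mode shrinks the nuclear norm}\label{sec:one}

Let $T_1,\dots,T_D$ be complex matrices of the same size, and let $g_1,\dots,g_D$ be independent standard complex Gaussians. Put
\[
M=\E\Big\|\sum_i g_iT_i\Big\|_*,\qquad
R=\tr\Big(\sum_iT_iT_i^*\Big)^{1/2},\qquad
C=\tr\Big(\sum_iT_i^*T_i\Big)^{1/2}.
\]
Thus $R$ and $C$ are the nuclear norms of the horizontal and vertical concatenations of the $T_i$. The inequality $M\le\min(R,C)$ is the easy half of the noncommutative Khintchine inequality \cite{LPP,HM}. We show that $M$ can be close to $R$ only if $C$ is much larger.

\begin{lemma}[Strict Khintchine inequality]\label{lem:strict}
We have $M\le R$ and $M^4\le28\,C^2(R^2-M^2)$. Both inequalities also hold with $R$ and $C$ exchanged.
\end{lemma}

\begin{proof}
The last claim follows by taking adjoints. Assume that some $T_i$ is nonzero. After changing bases and deleting zero rows and columns, we have
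\[
\sum_iT_iT_i^*=P^2,\quad P=\operatorname{diag}(p_\alpha),\qquad
\sum_iT_i^*T_i=\operatorname{diag}(q_\beta^2),
\]
with all $p_\alpha,q_\beta>0$. Then $R=\sum_\alpha p_\alpha$ and $C=\sum_\beta q_\beta$.

Let $Y$ be the partial isometry in the polar decomposition of $\sum_ig_iT_i$. Split it into its linear part and a remainder:
\[
Y_i=\E[\bar g_iY],\qquad \Lambda=\sum_ig_iY_i,\qquad Z=Y-\Lambda .
\]
Then $M=\sum_i\tr(Y_i^*T_i)$ and $\E[\bar g_iZ]=0$. It follows that
\begin{equation}\label{eq:bessel}
\sum_iY_iY_i^*+\E[ZZ^*]=\E[YY^*]\preceq I.
\end{equation}
Define the nonnegative numbers $\epsilon_1=\E\tr(P(I-YY^*))$ and $\epsilon_2=\E\norm{P^{1/2}Z}_F^2$. By \eqref{eq:bessel}, we have $\sum_i\norm{P^{1/2}Y_i}_F^2=R-\epsilon_1-\epsilon_2$. Also $\sum_i\norm{P^{-1/2}T_i}_F^2=R$. Cauchy--Schwarz gives $M^2\le R(R-\epsilon_1-\epsilon_2)$, that is,
\begin{equation}\label{eq:deficit}
R(\epsilon_1+\epsilon_2)\le R^2-M^2 .
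\end{equation}
In particular $M\le R$. We now bound the following quantity from both sides:
\[
\Theta=\sum_{i,j}\sum_{\alpha,\alpha'}\min(p_\alpha,p_{\alpha'})\,\big|(Y_iY_j^*)_{\alpha\alpha'}\big|^2 .
\]

\smallskip
\noindent\emph{Step 1: $\Theta\le7(\epsilon_1+\epsilon_2)$.}
The random variables $h_{ij}=g_i\bar g_j-\delta_{ij}$ are orthonormal and have mean zero. For a random square matrix $Q$, define a seminorm by
\[
[Q]^2=\sum_{i,j}\sum_{\alpha,\alpha'}\min(p_\alpha,p_{\alpha'})\,\big|\E[\bar h_{ij}Q_{\alpha\alpha'}]\big|^2 .
\]
Then $[I]=0$ and $[\Lambda\Lambda^*]^2=\Theta$. By Bessel's inequality, $[Q]^2$ is at most $\E\norm{P^{1/2}Q}_F^2$, and also at most $\E\norm{QP^{1/2}}_F^2$. We use the identity
\[
\Lambda\Lambda^*=I-(I-YY^*)-YZ^*-Z\Lambda^* .
\]
Since $I-YY^*$ is a projection, $[I-YY^*]^2\le\epsilon_1$. Since $\norm{Y}_\op\le1$, we have $[YZ^*]^2\le\epsilon_2$.

For the last term, let $H_{ijl}=h_{ij}g_l-\delta_{jl}g_i$ and $Z_{ijl}=\E[\bar H_{ijl}Z]$. Because $\E[\bar g_iZ]=0$,
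\[
\E[\bar h_{ij}Z\Lambda^*]=\sum_lZ_{ijl}Y_l^* .
\]
By \eqref{eq:bessel}, the vertical concatenation of the $Y_l^*$ has operator norm at most one. Therefore $[Z\Lambda^*]^2\le\sum_{i,j,l}\norm{P^{1/2}Z_{ijl}}_F^2$. Wick's formula gives
\[
\E[H_{ijl}\bar H_{i'j'l'}]=\delta_{jj'}(\delta_{ii'}\delta_{ll'}+\delta_{il'}\delta_{li'}).
\]
This Gram matrix has operator norm at most $2$, so $\sum_{i,j,l}\norm{P^{1/2}Z_{ijl}}_F^2\le2\epsilon_2$. Altogether,
\[
\Theta\le\big(\sqrt{\epsilon_1}+(1+\sqrt2)\sqrt{\epsilon_2}\big)^2\le(4+2\sqrt2)(\epsilon_1+\epsilon_2)\le7(\epsilon_1+\epsilon_2).
\]

\smallskip
\noindent\emph{Step 2: $M^4\le4C^2R\,\Theta$.}
For $s>0$, let $E_s$ be the coordinate projection onto $\{\alpha:p_\alpha>s\}$, and let $\Gamma_s=\sum_iY_i^*E_sY_i$. Then
\[
\Theta=\int_0^\infty\sum_{i,j}\norm{E_sY_iY_j^*E_s}_F^2\,ds=\int_0^\infty\norm{\Gamma_s}_F^2\,ds\ \ge\ \sum_\beta\Theta_\beta,
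\qquad \Theta_\beta:=\int_0^\infty\big((\Gamma_s)_{\beta\beta}\big)^2\,ds .
\]
For each column $\beta$, put
\[
M_\beta=\sum_{i,\alpha}|(Y_i)_{\alpha\beta}|\,|(T_i)_{\alpha\beta}|,\qquad
R_\beta=\sum_{i,\alpha}\frac{|(T_i)_{\alpha\beta}|^2}{p_\alpha}.
\]
Then $M\le\sum_\beta M_\beta$ and $R=\sum_\beta R_\beta$, while $\sum_{i,\alpha}|(T_i)_{\alpha\beta}|^2=q_\beta^2$. With $\sigma=q_\beta^2/R_\beta$, two applications of Cauchy--Schwarz give
\begin{align*}
M_\beta^2
&\le\Big(\sum_{i,\alpha}\min(p_\alpha,\sigma)|(Y_i)_{\alpha\beta}|^2\Big)\Big(\sum_{i,\alpha}\frac{|(T_i)_{\alpha\beta}|^2}{\min(p_\alpha,\sigma)}\Big)\\
&\le\Big(\int_0^\sigma(\Gamma_s)_{\beta\beta}\,ds\Big)\Big(R_\beta+\frac{q_\beta^2}{\sigma}\Big)
\le\sqrt{\sigma\Theta_\beta}\cdot2R_\beta
=2q_\beta\sqrt{\Theta_\beta R_\beta}.
\end{align*}
By H\"older's inequality,
\[
M\le\sqrt2\sum_\beta q_\beta^{1/2}\Theta_\beta^{1/4}R_\beta^{1/4}\le\sqrt2\,C^{1/2}\Theta^{1/4}R^{1/4}.
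\]

The two steps and \eqref{eq:deficit} yield $M^4\le28\,C^2R(\epsilon_1+\epsilon_2)\le28\,C^2(R^2-M^2)$.
\end{proof}

For the induction we need a bound that is linear in $R$ and $C$.

\begin{lemma}\label{lem:linear}
Let $a=(1+\frac1{20\chi})^{-1}$ and $b=a/(30\chi^{3/2})$. Then
\[
M\le aR+bC,\qquad M\le aC+bR,\qquad a+b\sqrt\chi\le e^{-1/(64\chi)} .
\]
\end{lemma}

\begin{proof}
Assume $M>0$ and let $y=M/C\in(0,1]$. Lemma~\ref{lem:strict} gives $R\ge M\sqrt{1+y^2/28}\ge M(1+y^2/60)$. By the AM--GM inequality, $y^2+2\chi^{-3/2}/y\ge3/\chi$. Hence
\[
R+\frac{C}{30\chi^{3/2}}\ge M\Big(1+\frac{y^2+2\chi^{-3/2}/y}{60}\Big)\ge\frac Ma .
\]
The second inequality is symmetric. Finally, $a+b\sqrt\chi=1-1/(60\chi+3)$.
\end{proof}

\subsection{First moment bound for $\norm{U^*\phi}_2$}\label{sec:moment}

For isotropic $\phi$, the second moment $\E\norm{U^*\phi}_2^2$ equals the number of columns of $U$. On a span of tensor trains, the first moment is far smaller.

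\begin{proposition}\label{prop:moment}
Let the columns of $U$ be an orthonormal basis for the span of $k$ $\chi$-trains in $(\C^D)^{\otimes B}$. Let $\phi=g_1\otimes\cdots\otimes g_B$, where the $g_j\in\C^D$ are independent standard complex Gaussian vectors, and let $\psi=\phi/\norm{\phi}_2$. Then
\[
\E\norm{U^*\phi}_2\le k\,e^{-(B-1)/(64\chi)}
\qquad\text{and}\qquad
\E\norm{U^*\psi}_2\le\frac{2k\eta}{\sqrt N}.
\]
\end{proposition}

The proof trades each random contraction for a weighted choice of side in a flattening. This resembles Samorodnitsky's comparison of noise with random erasures \cite{Sam}.

\begin{proof}
View $U^*$ as a tensor $T$ with modes $0,1,\dots,B$, where mode $0$ indexes the columns of $U$. For $0\le j\le B$ and $s\in\{\mathrm{row},\mathrm{col}\}^j$, define a random matrix $T_s$ as follows. Contract modes $j+1,\dots,B$ with $g_{j+1},\dots,g_B$. Put mode $0$ in the row index, and put each mode $i\in\{1,\dots,j\}$ on the side named by $s_i$. Let $\nu(s)=\E\norm{T_s}_*$. For the empty string, $T_\emptyset$ is the column vector $U^*\phi$, so $\nu(\emptyset)=\E\norm{U^*\phi}_2$.

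Let $s$ have length $j<B$, and condition on $g_{j+2},\dots,g_B$. Then $T_s$ is a linear combination of fixed matrices, with the entries of $g_{j+1}$ as coefficients. Up to permutations of rows and columns, the horizontal and vertical concatenations of these matrices are $T_{(s,\mathrm{col})}$ and $T_{(s,\mathrm{row})}$. Lemma~\ref{lem:strict} gives $\nu(\emptyset)\le\nu(\mathrm{row})$. For $j\ge1$, one of the two inequalities of Lemma~\ref{lem:linear} gives
\[
\nu(s)\le a\,\nu(s,s_j)+b\,\nu(s,\bar s_j),
\]
where $\bar s_j$ is the side opposite to $s_j$. Let $w(s)$ be the number of indices $i$ with $s_i\ne s_{i+1}$. Iterating,
\begin{equation}\label{eq:expand}
\nu(\emptyset)\le\sum_{s\in\{\mathrm{row},\mathrm{col}\}^B,\ s_1=\mathrm{row}}a^{B-1-w(s)}\,b^{w(s)}\,\norm{T_s}_* .
\end{equation}

Fix $s$ of length $B$. In a $\chi$-train, fix the summation indices of the $w(s)$ bonds at which $s$ changes side. What remains is a tensor product over the runs of $s$, so its flattening has rank at most one. Thus the flattening of a $\chi$-train has rank at most $\chi^{w(s)}$. If $v_1,\dots,v_k$ are the spanning trains, then $T=\sum_{l=1}^kc_l\otimes\bar v_l$ for some vectors $c_l$. So $T_s$ has rank at most $k\chi^{w(s)}$, however large the $c_l$ are. Since $\norm{T_s}_F=\norm{U}_F\le\sqrt k$, we get $\norm{T_s}_*\le k\chi^{w(s)/2}$. Substituting in \eqref{eq:expand} gives $\nu(\emptyset)\le k(a+b\sqrt\chi)^{B-1}$, which proves the first bound.

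For the second bound, the norms $\norm{g_j}_2$ are independent of each other and of $\psi$. Hence $\E\norm{U^*\phi}_2=(\E\norm{g_1}_2)^B\,\E\norm{U^*\psi}_2$. By H\"older's inequality,
\[
\E\norm{g_1}_2\ge\frac{(\E\norm{g_1}_2^2)^{3/2}}{(\E\norm{g_1}_2^4)^{1/2}}=\frac{D^{3/2}}{\sqrt{D(D+1)}}\ge\sqrt D\,e^{-1/(2D)} .
\]
With $D=64\chi$, this gives $\sqrt N\,\E\norm{U^*\psi}_2\le k\,e^{1/(64\chi)}\eta\le2k\eta$.
\end{proof}

\subsection{One list works for every span of queries}\label{sec:list}

From now on $k=2t$. Call a subspace $V\subseteq\R^N$ \emph{admissible} if it is spanned by the real and imaginary parts of $t$ $\chi$-trains. Its complexification is then spanned by $k$ $\chi$-trains, namely those trains and their conjugates.

\begin{proposition}\label{prop:list}
There are an integer $L$ with $100\le L=O(t^2B^2\chi^3)$ and a matrix $F=[u_1,\dots,u_L,f_1,\dots,f_L]\in\R^{N\times2L}$ with unit columns such that:
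\begin{enumerate}
\item[(i)] $\norm{\frac1L\sum_ju_ju_j^\top}_\op\le1/4$;
\item[(ii)] for every admissible $V$, all but at most $L/50$ of the indices $j\in\{1,\dots,L\}$ satisfy
\[
\norm{\Pi_{F^\top V}\,e_j}_2\le1500\,k\eta/\sqrt L .
\]
\end{enumerate}
\end{proposition}

A span does not depend continuously on the vectors that generate it, so a net over the queries would not help. We count sign patterns instead, following Goldberg and Jerrum \cite{GJ}.

\begin{imported}[{\cite{War}; see \cite{GJ}}]\label{thm:warren}
Any $m\ge r$ real polynomials of degree at most $q\ge1$ in $r$ variables take at most $(8eqm/r)^r$ sign patterns in $\{-,0,+\}^m$.
\end{imported}

\begin{imported}[{\cite[Theorem 8.3.23]{Ver}}]\label{thm:vc}
Let $\mathcal H$ be a family of sets of VC dimension at most $v$, where $v\ge1$. Let $\mu_L$ be the empirical measure of $L$ independent samples from a distribution $\mu$. Then $\E\sup_{H\in\mathcal H}|\mu_L(H)-\mu(H)|=O(\sqrt{v/L})$.
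\end{imported}

\begin{lemma}\label{lem:uniform}
Let $Q(\theta)$ be a real matrix with $N$ rows and at most $k$ columns, whose entries are polynomials of degree at most $B$ in $\theta\in\R^r$, where $r\ge k$. Fix $\tau>0$ and let
\[
H_\theta=\{u\in\R^N:\norm{\Pi_{\operatorname{range}Q(\theta)}u}_2>\tau\}.
\]
There is an absolute constant $C_0$ such that, for every distribution $\mu$ on $\R^N$ and every $L\ge C_0rkB$, we have $\sup_\theta|\mu_L(H_\theta)-\mu(H_\theta)|\le1/100$ with probability at least $9/10$.
\end{lemma}

\begin{proof}
If $Q(\theta)=0$, then $H_\theta$ is empty. Otherwise some nonempty set $I$ of columns is a basis for the range. Writing $G=Q_I^\top Q_I$, we have $u\in H_\theta$ if and only if
\[
u^\top Q_I\operatorname{adj}(G)\,Q_I^\top u-\tau^2\det G>0 .
\]
For fixed $u$ and $I$, the left side is a polynomial of degree at most $2kB$ in $\theta$. There are at most $2^k\le2^r$ choices of $I$, including the empty set. By Imported Theorem~\ref{thm:warren}, the sets $H_\theta$ cut out at most $(32ekBm/r)^r$ subsets of any $m\ge r$ points. Shattering these points requires $2^{m/r}\le32ekB\,m/r$. So the VC dimension is $O(r\log(2kB))=O(rkB)$. Now apply Imported Theorem~\ref{thm:vc} and Markov's inequality.
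\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:list}]
A tuple of $t$ $\chi$-trains $x_1,\dots,x_t$ can be described by $r=2tBD\chi^2$ real parameters. The entries of $\re x_i$ and $\im x_i$ are polynomials of degree at most $B$ in these parameters. Take $L=\max(100,\lceil C_0rkB\rceil)$.

With $\psi$ as in Proposition~\ref{prop:moment}, let $u$ be the longer of $\re\psi$ and $\im\psi$, scaled to unit length. The scaling factor is at most $\sqrt2$. Let $u_1,\dots,u_L$ be independent copies of $u$, and let $f_1,\dots,f_L$ be independent uniform unit vectors in $\R^N$.

Since $\E[\psi\psi^*]=I/N$ and $uu^\top\preceq2\re(\psi\psi^*)$, we have $\E[uu^\top]\preceq2I/N$. Hence $\E\norm{\frac1L\sum_ju_ju_j^\top}_F^2\le1/L+2/N$. As $N\ge64^2$, Markov's inequality shows that (i) fails with probability at most $16(1/L+2/N)<1/5$.

Let $\tau=300k\eta/\sqrt N$. For a fixed admissible $V$, Proposition~\ref{prop:moment} gives
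\[
\E\norm{\Pi_Vu}_2\le\sqrt2\,\E\norm{\Pi_V\psi}_2\le3k\eta/\sqrt N .
\]
So $\Pr[\norm{\Pi_Vu}_2>\tau]\le1/100$. Apply Lemma~\ref{lem:uniform} to the matrix with columns $\re x_i,\im x_i$. With probability at least $9/10$,
\begin{equation}\label{eq:few}
\#\{j:\norm{\Pi_Vu_j}_2>\tau\}\le L/50\qquad\text{for every admissible }V.
\end{equation}

For the $f_j$ we use the small-ball method \cite{KM}. Every vector $v$ in an admissible subspace has the form $\re(x_1+\dots+x_t)$, because a complex multiple of a $\chi$-train is a $\chi$-train. For a fixed unit vector $v$, the variable $N\ip{f_j}{v}^2$ has mean $1$ and second moment at most $3$. By the Paley--Zygmund inequality, it exceeds $1/4$ with probability at least $3/16$. Apply Lemma~\ref{lem:uniform} to the single column $\re(x_1+\dots+x_t)$ with threshold $1/(2\sqrt N)$, and note that $3/16-1/100>1/6$. With probability at least $9/10$,
\begin{equation}\label{eq:inject}
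\norm{F^\top v}_2^2\ge\sum_j\ip{f_j}{v}^2\ge\frac{L}{24N}\norm{v}_2^2\qquad\text{for every $v$ in every admissible }V.
\end{equation}

The failure probabilities sum to less than one, so some $F$ satisfies (i), \eqref{eq:few} and \eqref{eq:inject}. If $V\neq\{0\}$ is admissible and $\norm{\Pi_Vu_j}_2\le\tau$, then
\[
\norm{\Pi_{F^\top V}e_j}_2=\max_{0\ne v\in V}\frac{|\ip{u_j}{v}|}{\norm{F^\top v}_2}\le\tau\sqrt{\frac{24N}{L}}\le\frac{1500k\eta}{\sqrt L}.
\]
This proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:final}

\paragraph{A truncation argument.}
On rare runs the algorithm may hit the spike and learn a great deal. We stop such runs just before this happens. Truncation arguments of this kind appear in matrix-vector lower bounds in \cite{SER,MSW}.

\begin{lemma}\label{lem:trunc}
Let $W$ be a standard Gaussian vector in a Euclidean space, and let $\Delta$ be a fixed vector. Consider a randomized procedure that takes a bounded number of adaptive linear measurements of its input. Let $\mathcal M$ be the span of its measurement vectors. For every event $\mathcal E$ determined by its output, and every $\rho>0$,
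\[
\Pr_{\text{input }W+\Delta}[\mathcal E]\ \le\ \Pr_{\text{input }W}[\mathcal E]+\Pr_{\text{input }W}\big[\norm{\Pi_{\mathcal M}\Delta}>\rho\big]+\frac\rho2 .
\]
\end{lemma}

\begin{proof}
Condition on the random seed. By Gram--Schmidt, we may assume that the measurement vectors $z_1,z_2,\dots$ are orthonormal. Make the procedure abort just before any measurement that would bring $\sum_i\ip{z_i}{\Delta}^2$ above $\rho^2$. Given the past, the $i$-th answer has law $\mathcal N(0,1)$ on input $W$, and law $\mathcal N(\ip{z_i}{\Delta},1)$ on input $W+\Delta$. By the chain rule, the Kullback--Leibler divergence between the two truncated transcripts is at most $\rho^2/2$. By Pinsker's inequality, their total variation distance is at most $\rho/2$.

Apply this to the event that the truncated procedure either aborts or produces an output in $\mathcal E$. This event contains $\mathcal E$, and an abort occurs exactly when the original run has $\norm{\Pi_{\mathcal M}\Delta}>\rho$.
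\end{proof}

\paragraph{The hard instance.}
Fix $F$ from Proposition~\ref{prop:list}, and set $m=2L$ and $\lambda=8K$. Let $W=(G+G^\top)/2$, where $G\in\R^{m\times m}$ has independent standard Gaussian entries. Then $W$ is a standard Gaussian vector in the space of symmetric matrices with the Frobenius inner product. Define
\[
A_0=\frac1m\,F\Big(I+\frac{W}{3\sqrt m}\Big)F^\top,\qquad
A_j=A_0+\lambda u_ju_j^\top\quad(1\le j\le L).
\]
Passing from $A_0$ to $A_j$ amounts to replacing $W$ by $W+\Delta_j$, where $\Delta_j=3\lambda m^{3/2}e_je_j^\top$.

With probability at least $1-e^{-m/2}\ge0.99$, we have $\norm{W}_\op\le\norm{G}_\op\le3\sqrt m$. On this event $A_0,\dots,A_L$ are all PSD, and
\begin{equation}\label{eq:gap}
\norm{A_0}_S\le\tr(A_0)\le\frac2m\norm{F}_F^2=2,\qquad
\norm{A_j}_S\ge\norm{A_j}_\op\ge8K\quad(j\ge1).
\end{equation}
We extend the algorithm arbitrarily to symmetric inputs that are not PSD, still with $t$ queries. Write $\Pr_j$ for probabilities when it is run on $A_j$.

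\begin{lemma}\label{lem:close}
Let $\rho=18000\,\lambda Lk\eta$. For any events $\mathcal E_1,\dots,\mathcal E_L$ determined by the output,
\[
\frac1L\sum_{j=1}^L\Pr\nolimits_j[\mathcal E_j]\le\frac1L\sum_{j=1}^L\Pr\nolimits_0[\mathcal E_j]+\frac1{50}+\frac\rho2 .
\]
\end{lemma}

\begin{proof}
The answer to a query $x$ is determined by $Wz$ for $z=F^\top\re x$ and $z=F^\top\im x$. The entries of $Wz$ are the linear measurements $\ip{W}{(e_iz^\top+ze_i^\top)/2}$. So the algorithm can be simulated by a procedure as in Lemma~\ref{lem:trunc}.

Let $V$ be the admissible subspace generated by the queries, and let $y_j=e_j-\Pi_{F^\top V}e_j$. The matrix $y_jy_j^\top$ is orthogonal to every measurement. Therefore
\[
\norm{\Pi_{\mathcal M}(e_je_j^\top)}_F^2\le\norm{e_je_j^\top-y_jy_j^\top}_F^2=1-\norm{y_j}_2^4\le2\norm{\Pi_{F^\top V}e_j}_2^2 .
\]
By Proposition~\ref{prop:list}(ii), in every run all but at most $L/50$ indices $j$ satisfy
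\[
\norm{\Pi_{\mathcal M}\Delta_j}_F\le3\lambda(2L)^{3/2}\cdot\sqrt2\cdot\frac{1500k\eta}{\sqrt L}=\rho .
\]
The run on $A_0$ does not depend on $j$, so $\frac1L\sum_j\Pr_0[\norm{\Pi_{\mathcal M}\Delta_j}_F>\rho]\le1/50$. Average Lemma~\ref{lem:trunc} over $j$.
\end{proof}

\paragraph{The two tasks.}
For each task we choose events such that
\begin{equation}\label{eq:events}
\frac1L\sum_j\Pr\nolimits_j[\mathcal E_j]\ge\frac23-0.01,\qquad
\frac1L\sum_j\Pr\nolimits_0[\mathcal E_j]\le\frac13+0.01 .
\end{equation}
For task (a), let every $\mathcal E_j$ be the event that the output exceeds $2K$. Then \eqref{eq:events} follows from \eqref{eq:gap}.

For task (b), let $\xi$ be a unit vector whose span contains the range of the output $X$, and let $\mathcal E_j$ be the event $\ip{\xi}{u_j}^2\ge3/4$. Suppose that \eqref{eq:gap} holds and that the algorithm succeeds on $A_j$. The optimal error is at most $\norm{A_0}_S\le2$, so
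\[
\lambda\norm{(I-\xi\xi^\top)u_j}_2\le\norm{\lambda u_ju_j^\top-X}_\op\le\norm{A_j-X}_S+\norm{A_0}_S\le2K+2\le\lambda/2 .
\]
Hence $\mathcal E_j$ occurs. On the other hand, by Proposition~\ref{prop:list}(i), any unit vector $\xi$ satisfies $\ip{\xi}{u_j}^2\ge3/4$ for at most $L/3$ indices $j$. This gives \eqref{eq:events}.

In both cases, Lemma~\ref{lem:close} and \eqref{eq:events} force $\rho\ge1/2$. Since $\rho=O(Kt^3B^2\chi^3\eta)$ and $B\le d$, Theorem~\ref{thm:main} follows. \qed

\subsection{Proof of Corollary~\ref{cor:main}}

For $\chi\le d$, the lower bound follows by taking logarithms in Theorem~\ref{thm:main}. For $\chi>d$ it is trivial. The upper bound is the known estimate \eqref{eq:upper}, whose short proof we include for completeness.

Let $x$ be a real $\chi$-train with independent centered Gaussian entries in its cores, of variance $1/\chi$ in $G_1,\dots,G_{d-1}$ and of variance $1$ in $G_d$. For a unit vector $v$, compute $\ip{v}{x}$ by contracting the cores from left to right. Each of the first $d-1$ steps multiplies a reshaping of the current tensor by an independent Gaussian matrix with $\chi$ rows. This multiplies the squared Frobenius norm by a convex combination of normalized chi-square variables with $\chi$ degrees of freedom. The multiplier has conditional mean $1$ and conditional second moment at most $1+2/\chi$. In the last step these values are $1$ and $3$. Hence $\E\ip{v}{x}^2=1$ and $\E\ip{v}{x}^4\le3(1+2/\chi)^{d-1}$.

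Expanding $A$ in its eigenbasis and using the triangle inequality in $L_2$, we get
\[
\E[x^\top Ax]=\tr(A),\qquad \E[(x^\top Ax)^2]\le3(1+2/\chi)^{d-1}\tr(A)^2 .
\]
By Chebyshev's inequality, the mean of $\lceil9(1+2/\chi)^{d-1}/\epsilon^2\rceil$ independent samples lies in $(1\pm\epsilon)\tr(A)$ with probability at least $2/3$. Take $\epsilon=1/3$ and multiply the estimate by $3/2$. \qed

\paragraph{AI Acknowledgement.}
This paper, including its proofs, was written by an AI model. It has not been refereed.

\end{document}
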